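\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\LCE}{LCE}
\newcommand{\tO}{\tilde{O}}

\title{Quantum LZ77 Factorization by Following a Random Earlier Occurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibney and Thankachan showed that a quantum algorithm can find the LZ77 factorization of a string $T[1..n]$ with $z$ factors in $\tO(\sqrt{zn})$ time. Their proof builds a different factorization, bounds its size, and converts it to LZ77 using a compressed index.

We give a short proof that computes the LZ77 factors directly. To extend the current factor, we choose a random earlier occurrence of it and follow that occurrence to its first mismatch with Grover's search. This halves the number of earlier occurrences in expectation. Besides Grover's search, the proof uses only balanced trees, Karp--Rabin fingerprints, and range trees.
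\end{abstract}

\section{Introduction}

The LZ77 factorization~\cite{ZL} cuts a string into factors, each of which is a new symbol or a longest copy of earlier text. A classical algorithm has to read the whole string to find it. Gibney and Thankachan~\cite[Theorem~1]{GT} proved that a quantum algorithm needs only $\tO(\sqrt{zn})$ time, where $n$ is the length of the string, $z$ is the number of factors, and $\tO$ hides factors polylogarithmic in $n$. Their algorithms for the run-length encoded Burrows--Wheeler Transform (RL-BWT), for compressed indexing, and for longest common substring all start from this theorem.

This paper gives a simpler proof of it. We obtain the following.

\begin{itemize}
\item The exact LZ77 factorization, with self-overlapping copies allowed, is computed in $\tO(\sqrt{zn})$ time and $O(\sqrt{zn}\log^{3/2}n)$ input queries (Theorem~\ref{thm:main}). The alphabet may be any set of polynomially bounded integers, and $z$ is not known in advance.

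\item The proof is self-contained up to textbook tools. It uses no auxiliary factorization and no inequality between measures of compressibility.
\end{itemize}

\subsection{Related Work}

The proof in~\cite{GT} introduces a factorization called LZ-End+$\tau$ and adapts an argument of Kempa and Saha~\cite{KS} to show that it has $O(z\log^2 n)$ factors. Each of these factors is found by a search over a monotone relaxation of being a factor. The search uses the dynamic structure of Nishimoto et al.~\cite{NIIBT} and selection from a union of sorted arrays. An index of Kempa and Kociumaka~\cite{KK} then converts the result to LZ77. The later version by Gibney, Jin, Kociumaka, and Thankachan~\cite{GJKT} also goes through the intermediate factorization, and we know of no other proof. Our proof needs neither that factorization, nor its size bound, nor the conversion.

The ideas we combine have classical precedents. The closest to our counting argument is the predictor of Kosoy~\cite{Kosoy} (see also Avnery~\cite{Avnery}). It receives a string symbol by symbol, predicts by a vote among the earlier occurrences of the current LZ77 factor, and makes $O(z\log n)$ mistakes. Lemma~\ref{lem:rounds} is a randomized form of that halving argument~\cite{Littlestone}. Moving to a random better candidate is also the principle of quantum minimum finding~\cite{DH}. Halving over all compressible strings, by Kothari's method~\cite{Kothari}, is used in~\cite{GT} to obtain few queries in exponential time. Fici, Prezza, and Venturini~\cite{FPV} learn a string factor by factor from substring queries in near-linear time.

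Cutting a text into blocks and making one range query per shift of the pattern is the method of the geometric BWT~\cite{CHSTV}, which builds on sparse suffix trees~\cite{KUsparse}. The use of factor boundaries to catch leftmost occurrences goes back to K\"arkk\"ainen and Ukkonen~\cite{KUlz}. Starikovskaya~\cite{Star} and Ellert~\cite{Ellert} (see also~\cite{EN}) compute LZ77 classically with sampled indexes of this kind. Our observation is that such an index can return a \emph{uniformly random} earlier occurrence, that this suffices in place of a vote, and that the index can be maintained while Grover's search skips over most of the text.

\subsection{Roadmap}
Section~\ref{sec:prelim} fixes the model and recalls two classical data structures. Section~\ref{sec:queries} presents the algorithm, and Section~\ref{sec:time} implements it within the time bound. Section~\ref{sec:bwt} derives the result for the RL-BWT, and Section~\ref{sec:open} lists open problems.

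\section{Preliminaries}
\label{sec:prelim}

\subsection{LZ77 Compression}

The input $T[1..n]$ consists of nonnegative integers bounded by $n^{O(1)}$. We write $T[a..b)$ for $T[a..b-1]$ and set $T[n+1]=\$$, a symbol that occurs nowhere else. For $p<s\le n$, let $\LCE(p,s)$ be the length of the longest common prefix of $T[p..n]$ and $T[s..n]$. The \emph{co-lexicographic} order of strings is the lexicographic order of their reversals.

The LZ77 factorization of $T[1..n]$ is formed from left to right. Suppose that a factor starts at $s$. If $T[s]$ has not occurred before, the factor is this \emph{new symbol}. Otherwise, it is the \emph{copy} $T[s..s+\ell)$ with $\ell=\max_{p<s}\LCE(p,s)$. A copy is encoded as $(p,\ell)$, where the \emph{source} $p$ attains the maximum.

\subsection{Quantum Computing}

As in~\cite{GJKT}, a classical randomized machine with random-access memory calls quantum subroutines, which access $T$ through an oracle. Time counts classical operations, elementary gates, and oracle queries. Our data structures are never accessed in superposition.

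The only quantum tool we need is Grover's search~\cite{Grover,BBHT}. Given a predicate on $L\le n+1$ indices that can be evaluated with $O(1)$ queries and $\tO(1)$ gates, it decides whether some index satisfies the predicate. It uses $O(\sqrt L)$ queries and $\tO(\sqrt L)$ time, and errs with probability at most $1/3$.

\subsection{Balanced Trees and Range Trees}

The next two lemmas are standard, and we include their proofs. The first adds Karp--Rabin fingerprints~\cite{KR} to Rytter's AVL grammars~\cite{Rytter}, as in~\cite{Bille}.

\begin{lemma}
\label{lem:strings}
A growing prefix $T[1..i]$ of $T[1..n+1]$ can be stored so that each of the following takes $\tO(1)$ time and no queries:
\begin{enumerate}
\item append the next symbol, when it is given;
\item append $T[i+1..j)$, given $j$ and $1\le d\le i$ such that $T[x]=T[x-d]$ for all $i<x<j$;
\item for two substrings of $T[1..i]$, given by their endpoints, find the lengths of their longest common prefix and suffix, and their lexicographic and co-lexicographic order.
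\end{enumerate}
With probability $1-O(n^{-2})$, all answers are correct.
\end{lemma}

\begin{proof}
Choose an $O(\log n)$-bit prime $\pi$ larger than $(n+1)^6$ and than every symbol. Testing random integers finds one in $\tO(1)$ time with probability $1-O(n^{-2})$. Choose $y$ uniformly modulo $\pi$ and put $\phi(X)=\sum_k X[k]y^{k-1}\bmod\pi$. There are at most $(n+1)^3$ pairs of substrings of equal length, and each unequal pair has the same fingerprint for at most $n$ values of $y$. So with probability at least $1-n^{-2}$ no such pair collides.

Store the prefix in the leaves of an AVL tree. A node that spells $X$ holds $|X|$, $\phi(X)$, and $y^{|X|}\bmod\pi$, which are computable from its children. AVL trees can be split and joined in a logarithmic number of steps~\cite[\S6.2.3]{Knuth}. We create new nodes instead of overwriting old ones, so the operands survive and subtrees may be shared.

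Operation 1 is a join. In operation 2, the appended string is a prefix of $WWW\cdots$, where $W=T[i-d+1..i]$. Split off $W$, double it by joining it to itself until it is long enough, trim it, and join. This takes $O(\log n)$ splits and joins on strings of length $O(n)$. For operation 3, two splits give the fingerprint of any substring, or any single symbol. Binary search then finds the longest common prefix or suffix, and the adjacent symbols decide the order.
\end{proof}

The second is the range tree~\cite{Bentley} with insertions~\cite{BS}. Here a point has coordinates in two totally ordered sets, and a comparison takes $\tO(1)$ time. An interval is given by an $\tO(1)$-time test that tells whether a value lies below, inside, or above it. A rectangle is a product of two intervals.

\begin{lemma}
\label{lem:range}
We can insert $N\le n$ points, one at a time, in $\tO(N)$ total time, so that at any moment the points in a given rectangle can be returned in $\tO(1)$ time. They are returned as $O(\log^2 n)$ disjoint subarrays, each specified by its endpoints.
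\end{lemma}

\begin{proof}
For a fixed group of $2^k$ points, sort them by the first coordinate. For every dyadic interval of ranks, store its points in an array sorted by the second coordinate. This takes $\tO(2^k)$ time. To answer a query, find the relevant interval of ranks by binary search, split it into $O(\log n)$ dyadic intervals, and binary search in each of their arrays.

To support insertions, keep groups whose sizes are distinct powers of two, and query all of them. A new point forms a group of size one, and two groups of equal size are rebuilt as one. Each point takes part in $O(\log n)$ rebuilds.
\end{proof}

\section{A Quantum Algorithm for Compression}
\label{sec:alg}

\paragraph{The Leftmost Mismatch Algorithm.}
All uses of Grover's search go through the following familiar routine.

\begin{lemma}
\label{lem:mismatch}
Given $1\le d\le i\le n$, with probability at least $1-n^{-3}$ we can find the least $j>i$ with $T[j]\ne T[j-d]$ using $O(\sqrt{j-i}\,\log n)$ queries and $\tO(\sqrt{j-i})$ time.
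\end{lemma}

\begin{proof}
Such a $j\le n+1$ exists because of $\$$. Grover's search tests whether an interval contains a mismatch. Test $[i+1,\min(i+L,n+1)]$ for $L=1,2,4,\dots$ until the answer is yes, at which point $L<2(j-i)$. Then locate $j$ by bisection, testing the left half each time. The tested lengths grow and then shrink geometrically, so their square roots sum to $O(\sqrt{j-i})$. There are $O(\log n)$ tests, and we take the majority of $O(\log n)$ repetitions of each.
\end{proof}

Until Section~\ref{sec:total}, we assume that the routines of Lemmas~\ref{lem:strings} and~\ref{lem:mismatch} make no errors.

\subsection{Following a Random Earlier Occurrence}
\label{sec:queries}

The algorithm keeps the start $s$ of the current factor and a position $i\ge s$ such that $T[1..i]$ is known. Its \emph{candidates} are the sources that match through position $i$:
\[
C(s,i)=\{\,p<s : \LCE(p,s)>i-s\,\}.
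\]
Equivalently, they are the starting positions of the occurrences of $T[s..i]$ that end before $i$. Thus $C(s,i)$ depends only on the known text, and $C(s,n+1)$ is empty.

Algorithm~\ref{alg:main} has an integer parameter $\tau\ge1$. It reads the first $\tau$ symbols of a factor one by one, which will help the index of Section~\ref{sec:time}. After that, it follows random candidates.

\begin{algorithm}[ht]
\caption{LZ77 factorization with parameter $\tau$}
\label{alg:main}
\begin{algorithmic}[1]
\State $s\gets1$; $i\gets1$
\While{$s\le n$}
  \While{$C(s,i)\ne\emptyset$}
    \If{$i-s<\tau$} \Comment{short round}
      \State $p\gets$ any element of $C(s,i)$
      \State $i\gets i+1$
    \Else \Comment{long round}
      \State $p\gets$ a uniformly random element of $C(s,i)$
      \State $i\gets$ the least $j>i$ with $T[j]\ne T[j-(s-p)]$ \Comment{Lemma~\ref{lem:mismatch}}
    \EndIf
  \EndWhile
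  \If{$i=s$}
    \State output the new symbol $T[s]$; $i\gets i+1$
  \Else
    \State output the copy $(p,i-s)$
  \EndIf
  \State $s\gets i$
\EndWhile
\end{algorithmic}
\end{algorithm}

We call each increase of $i$ a \emph{move}. We read $T[1]$ at the start, and after a move from $i$ to $j$ we read $T[j]$. Symbols strictly between $i$ and $j$ exist only in a long round, where they satisfy $T[x]=T[x-(s-p)]$. So one query per move keeps $T[1..i]$ known.

\begin{lemma}
\label{lem:rounds}
Algorithm~\ref{alg:main} outputs the LZ77 factorization. Each factor takes at most $\tau$ short rounds and, with probability at least $1-n^{-3}$, at most $\lceil4\log_2 n\rceil$ long rounds.
\end{lemma}

\begin{proof}
Every round increases $i$. After a short round we have $\LCE(p,s)\ge i-s$, and after a long round we have $\LCE(p,s)=i-s$. The inner loop stops when no $p'<s$ has $\LCE(p',s)>i-s$. If then $i=s$, the symbol $T[s]$ is new. Otherwise, the last $p$ chosen attains $\max_{p'<s}\LCE(p',s)=i-s$. In both cases the output is the factor starting at $s$. The bound on short rounds is immediate.

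Consider a long round with $N$ candidates, listed in decreasing order of $\LCE(\cdot,s)$. The candidates that remain afterwards are those $p'$ with $\LCE(p',s)>\LCE(p,s)$. If $p$ is the $k$th in the list, at most $k-1$ remain. Since $k$ is uniform in $[1,N]$, fewer than $N/2$ remain in expectation. The long rounds of a factor are consecutive, so the expected number of candidates after $t$ of them is at most $n2^{-t}$, counting zero if the factor has already ended. By Markov's inequality, a further round occurs with probability at most $n2^{-t}$.
\end{proof}

\subsection{Achieving Near-Optimal Time}
\label{sec:time}

It remains to test whether $C(s,i)$ is empty and to draw from it. We do this in $\tO(1)$ time when $i-s<\tau$, and in $\tO(\tau)$ time otherwise.

\subsubsection{Maintaining the Blocks}

We store $T[1..i]$ by Lemma~\ref{lem:strings}. After a move from $i$ to $j$, we cut $T[i..j)$ into \emph{blocks} of length $\tau$, the last of which may be shorter. A move by one position therefore creates a block of length one. Between moves, the blocks partition $T[1..i)$.

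For each new block $T[q..q')$, we insert the point
\[
\bigl(\,T[1..q),\ T[q..q')\,\bigr)
\]
into the structure of Lemma~\ref{lem:range}, storing only $q$ and $q'$. First coordinates are ordered co-lexicographically and second coordinates lexicographically. Both are fixed substrings of the known text, so their order never changes, and Lemma~\ref{lem:strings} compares them in $\tO(1)$ time.

\subsubsection{Finding a Candidate}

The occurrence of $T[s..i]$ at a candidate $p$ ends at $e=p+i-s<i$, so $e$ lies in some block $T[q..q')$. Let $C_d$ be the set of candidates for which $e=q+d$. Since blocks have length at most $\tau$, the sets $C_0,\dots,C_{\tau-1}$ partition $C(s,i)$.

For $0\le d\le i-s$, the map $q\mapsto q+d-(i-s)$ is a bijection onto $C_d$ from the blocks $T[q..q')$ such that
\begin{equation}
\label{eq:rect}
T[s..i-d)\text{ is a suffix of }T[1..q)
\qquad\text{and}\qquad
T[i-d..i]\text{ is a prefix of }T[q..q').
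\end{equation}
Indeed, these conditions say exactly that an occurrence of $T[s..i]$ ends at $q+d$ and that $q+d<q'$.

The strings with a given suffix form a co-lexicographic interval, and the strings with a given prefix form a lexicographic interval. Lemma~\ref{lem:strings} tests a coordinate against either interval. So \eqref{eq:rect} describes a rectangle, and Lemma~\ref{lem:range} returns the blocks representing $C_d$ as $\tO(1)$ subarrays in $\tO(1)$ time.

\begin{lemma}
\label{lem:candidate}
If $i-s\ge\tau$, then in $\tO(\tau)$ time we can draw a uniformly random element of $C(s,i)$ or report that it is empty. If $i-s<\tau$, then in $\tO(1)$ time we can find some element of $C(s,i)$ or report that it is empty.
\end{lemma}

\begin{proof}
If $i-s\ge\tau$, query the rectangles for $d=0,\dots,\tau-1$. This gives $\tO(\tau)$ subarrays in which every candidate is represented exactly once. Add up their lengths, choose a random rank, and return the candidate of that rank.

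If $i-s<\tau$, query only $d=0$. We must show that $C_0$ is nonempty whenever $C(s,i)$ is. Let $p$ be the least candidate, so that $T[p..e]$ with $e=p+i-s$ is the leftmost occurrence of $T[s..i]$. Let $f$ be the start of the LZ77 factor containing $e$. If this factor is a new symbol, then $f=e$. If it is a copy, then $f>p$, since an occurrence inside a copy also appears further left, in its source. In both cases $e-f\le e-p<\tau$.

The algorithm crosses the first $\tau$ positions of every factor by moves of length one, and it has already passed $e$. Hence $T[e]$ is a block by itself, and $p\in C_0$.
\end{proof}

\subsubsection{Time and Query Complexity}
\label{sec:total}

\begin{lemma}
\label{lem:budget}
Let $1\le Z\le 2n$ and $\tau=\lceil\sqrt{n/Z}\,\rceil$. With probability $1-O(n^{-2})$, Algorithm~\ref{alg:main} outputs the first $\min(Z,z)$ factors within $\tO(\sqrt{Zn})$ time and $O(\sqrt{Zn}\log^{3/2}n)$ queries.
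\end{lemma}

\begin{proof}
The real execution agrees with an error-free one until some routine errs. The error-free execution has at most $n$ factors and at most $n$ long rounds. So, by a union bound, with probability $1-O(n^{-2})$ no routine errs and every factor obeys the bounds of Lemma~\ref{lem:rounds}. Assume this. The moves have total length at most $n$, and the work for the first $\min(Z,z)$ factors has three parts.

\begin{itemize}
\item \emph{Finding candidates.} A factor has at most $\tau$ short rounds, $O(\log n)$ long rounds, and one final test for emptiness. By Lemma~\ref{lem:candidate}, the total time is $\tO(Z\tau)$.

\item \emph{Updating the data structures.} There are $M=O(Z(\tau+\log n))$ moves, each using one query. They create at most $n/\tau+M$ blocks. By Lemmas~\ref{lem:strings} and~\ref{lem:range}, the total time is $\tO(n/\tau+Z\tau)$.

\item \emph{Finding mismatches.} There are $R=O(Z\log n)$ long rounds. If their moves have lengths $\Delta_1,\dots,\Delta_R$, the Cauchy--Schwarz inequality gives
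\[
\sum_{k=1}^{R}\sqrt{\Delta_k}\le\sqrt{Rn}=O\bigl(\sqrt{Zn\log n}\bigr).
\]
By Lemma~\ref{lem:mismatch}, they use $\tO(\sqrt{Zn})$ time and $O(\sqrt{Zn}\log^{3/2}n)$ queries.
\end{itemize}

Finally, $Z$, $Z\tau$, and $n/\tau$ are all $O(\sqrt{Zn})$.
\end{proof}

As $z$ is unknown, we apply Lemma~\ref{lem:budget} with $Z=1,2,4,\dots$, starting afresh each time and stopping each run after $Z$ factors. We finish when the factors cover $T[1..n]$. If all runs succeed, this happens at some $Z<2z$, and the costs form a geometric sum dominated by the last run. There are $O(\log n)$ runs, so the failure probability is $O(n^{-2}\log n)$. This is at most $1/n$ once $n$ exceeds a constant, and shorter inputs can be read in full. We have proved the main theorem.

\begin{theorem}
\label{thm:main}
There is a quantum algorithm that, given oracle access to a text $T[1..n]$ with $z$ LZ77 factors, with probability at least $1-1/n$ outputs the LZ77 factorization of $T$ within $\tO(\sqrt{zn})$ time and $O(\sqrt{zn}\log^{3/2}n)$ input queries. The algorithm is not given $z$.
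\end{theorem}

\subsection{Obtaining the RL-BWT}
\label{sec:bwt}

The result of~\cite{GT} on the RL-BWT follows by the same classical step as there. Let $T[1..n]$ end in a unique smallest symbol, and let $r$ be the number of runs in its BWT. We use two published facts, neither of which was needed for Theorem~\ref{thm:main}. First, a Las Vegas algorithm converts the LZ77 factorization into the RL-BWT in $O(z\log^8 n)$ time~\cite{KK}. Second, $z=O(r\log n)$~\cite{GNP}. Since $z\le\sqrt{zn}$, they give the following.

\begin{corollary}
A quantum algorithm finds the RL-BWT of $T$ in $\tO(\sqrt{rn})$ time and input queries with probability at least $2/3$.
\end{corollary}

\section{Open Problems}
\label{sec:open}

For binary strings, $O(\sqrt{zn})$ queries suffice if exponential time is allowed~\cite{GT,Kothari}. Can this query bound be combined with $\tO(\sqrt{zn})$ time? Also, the mismatch searches for a factor of length $\ell$ cost only $\tO(\sqrt\ell)$, whereas our index charges up to $\tO(\tau)$ per factor and one insertion per block. Is there an equally simple algorithm, without the parameter $\tau$, that spends $\tO(\sqrt\ell)$ time on each factor of length $\ell$?

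\end{document}
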